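\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\DeclareMathOperator{\BarO}{Bar}
\DeclareMathOperator{\Chev}{Chev}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\coFree}{coFree}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ComCoAlg}{\mathrm{ComCoAlg}}
\newcommand{\coFact}{\mathrm{coFact}}
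\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\union}{\mathrm{union}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\oX}[1]{\mathring{X}^{#1}}
\newcommand{\ostar}{\otimes^\star}
\newcommand{\oshr}{\otimes^!}

\title{A short proof of connective Koszul duality on the Ran space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ho showed that, under connectivity constraints, Koszul duality identifies Lie
algebras with co-commutative co-algebras for the $\ostar$-structure on the Ran
space of a smooth scheme, and that Lie algebras supported on the diagonal
correspond to factorizable co-algebras. We give a short proof of this theorem,
which also works under weaker constraints. The equivalence is read off from the
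lower central series, following an argument of Brantner and Mathew, and needs
no estimate on the co-bar tower. The statement about factorization is reduced
to the fact that an equivalence of categories preserves products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}
Quillen~\cite{Qui} proved that the Chevalley complex identifies connected
rational Lie algebras with simply connected co-commutative co-algebras. Francis
and Gaitsgory~\cite{FG} obtained a similar equivalence in any pro-nilpotent
tensor category, such as sheaves on the Ran space of a scheme $X$ with the
chiral tensor product. Their result does not apply to the convolution product
$\ostar$, for which Ho found the following replacement. It is his main theorem,
and the one on which his approach to the Atiyah--Bott formula is based.

Let $X$ be smooth of pure dimension $d$, and let $\oX{I}\subset X^I$ be the
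locus of pairwise distinct points. A sheaf $F$ on $\Ran X$ satisfies the
constraint $\le c_L$ (resp.\ $\le c_{cA}$) if, for each non-empty finite set
$I$, the sheaf $F|_{\oX{I}}$ lies in perverse degrees $\le -(d+1)|I|$
(resp.\ $\le -(d+1)|I|-1$).

\begin{thm}[{\cite[Thm.~3.3.3]{Ho}}]\label{thm:main}
The functors $\Chev$ and $\Prim[-1]$ restrict to mutually inverse equivalences
in both rows of the commutative diagram
\[
\xymatrix{
\Lie^\star(\Ran X)^{\le c_L}\ar[rr]^-{\Chev}_-{\simeq}
  && \ComCoAlg^\star(\Ran X)^{\le c_{cA}}\\
\Lie^\star(X)^{\le c_L}\ar@{^(->}[u]\ar[rr]^-{\Chev}_-{\simeq}
  && \coFact^\star(X)^{\le c_{cA}}.\ar@{^(->}[u]
}
\]
Here $\Lie^\star(X)$ consists of the Lie algebras supported on
$X\subset\Ran X$, and $\coFact^\star(X)$ of the factorizable co-algebras.
\end{thm}

\subsection{Prerequisites}
We use the formalism of sheaves on the Ran space, the construction of the Koszul
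adjunction, and standard facts about filtered objects and perverse sheaves.
These are listed in \S\ref{sec:prelim}. Appendix~\ref{sec:app} also uses
Beilinson's theorem on the derived category of perverse sheaves. No result
asserting that Koszul duality is an equivalence is assumed, not even for
chain complexes or graded objects.

\subsection{A sketch of the earlier proofs}
\subsubsection{The top row}
Ho estimates the layers of the $\Tot$ tower of the co-bar construction on each
stratum. He deduces that $\Prim[-1]$ commutes with sifted colimits and takes
trivial co-algebras to free Lie algebras. A second estimate and a descending
induction along the tower show that it is conservative.

Two other proofs of Koszul duality for connected algebras are known to us.
Ching and Harper~\cite{CH} work in modules over a ring spectrum and use higher
Blakers--Massey theorems. Heuts~\cite{Heu} allows any compatible left complete
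$t$-structure. He deduces the result from his general equivalence between
nilcomplete algebras and conilcomplete co-algebras \cite[Thm.~2.1]{Heu}, by
proving that connected objects on both sides are complete.

\subsubsection{The bottom row}
For one implication, Ho invokes chiral Koszul duality and the theory of chiral
envelopes \cite[Thms.~5.2.1 and 6.4.2]{FG}. For the other, he gives a separate
filtration argument.

\subsection{The method of this paper}
\subsubsection{}
The lower central series of a Lie algebra $\fg$ has associated graded free on
$\Chev(\fg)[-1]$. The co-free resolution of a co-algebra $A$ is split on
underlying objects, and every functor preserves split totalizations, including
the free Lie algebra functor. Together these facts give $\Prim[-1](A)$ a
filtration whose associated graded is free on $A[-1]$, and the top row follows.
We never look at a partial totalization.

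The filtration goes back at least to the completion tower of Harper and
Hess~\cite{HH}. The idea of applying it to a split resolution is due to Brantner
and Mathew \cite[\S4, Thm.~4.20]{BM}, who treat complete algebras over a field
under finiteness hypotheses. Our part is to replace those hypotheses by one
condition, (L) below, which holds for sheaves on the Ran space.

\subsubsection{}
For the bottom row we use the functors $F\mapsto\bigoplus_{S\subset I}F_S$,
which take $\ostar$ to the $!$-tensor product on $\oX{I}$. They are a
stratum-wise form of Gaitsgory's functor $\mathrm{AddUnit}$~\cite{Gai}. Seen
through them, being factorizable and being supported on $X$ are the same
condition: that certain objects be Cartesian products. Both implications then
follow at once. The behavior of $\Chev$ on products is a familiar source of
factorization algebras (see e.g.~\cite{CG}); here it yields the converse too.

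\subsection{An outline of the results}
Theorem~\ref{thm:abstract} is the equivalence in an abstract tensor category.
We specialize it to the Ran space in \S\ref{subsec:ran}, and
Theorem~\ref{thm:fact} settles the bottom row. Both rows are obtained first
under the weaker perverse bounds $-d|I|-1$ for Lie algebras and $-d|I|-2$ for
co-algebras. The results of \cite[\S\S4--6]{Ho} on $\mathrm{coChev}$, Verdier
duality and the Atiyah--Bott formula are separate statements, and we do not
revisit them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Categories are $\infty$-categories and gradings are cohomological. Schemes are
separated and of finite type over an algebraically closed field $k$. As
in~\cite{Ho}, $\Shv(U)$ is the ind-completion of the constructible derived
category ($\ell$-adic, or classical if $k=\mathbb{C}$) with coefficients in a
field $\Lambda$ of characteristic $0$. It carries the perverse $t$-structure,
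extended so that truncations commute with filtered colimits.

A \emph{tensor category} is a presentable stable $\Lambda$-linear category with
a symmetric monoidal structure, possibly without unit, that preserves colimits
in each variable. A \emph{tensor functor} is a $\Lambda$-linear symmetric
monoidal functor that preserves colimits.

\subsection{Koszul duality}
Let $\cC$ be a tensor category. As in~\cite{Ho}, $\ComCoAlg(\cC)$ denotes the
category of ind-nilpotent co-commutative co-algebras, that is, of co-algebras
for the comonad $\Sym^{>0}$ (compare Remark~\ref{rmk:ordinary}). The following
facts belong to the construction of the Koszul adjunction; see
\cite[\S3]{FG}, \cite[Ch.~6]{GR} and \cite[\S4.7.3]{HA}.

\begin{enumerate}[(K1)]
\item The category $\Lie(\cC)$ is presentable. The functor
$\oblv:\Lie(\cC)\to\cC$ creates limits and sifted colimits, and has the left
adjoint
\[
\Free(V)=\bigoplus_{n\ge1}(\Lie(n)\otimes V^{\otimes n})_{\Sigma_n}.
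\]
Each $\fg$ is the geometric realization of $\Free^{\bullet+1}(\fg)$. The trivial
algebra functor $\triv$ has a left adjoint $\BarO$, and the composite
$V\to\Free V\to\BarO\Free V$ is an equivalence. Hence a full subcategory of
$\cC$ closed under colimits and $\otimes$ is preserved by $\Free$ and $\BarO$.

\item There is an adjunction
$\Chev:\Lie(\cC)\rightleftarrows\ComCoAlg(\cC):\Prim[-1]$ with
$\oblv\circ\Chev\simeq\BarO[1]$, and hence
$\Prim[-1](\coFree V)\simeq\triv(V[-1])$. The co-unit is an equivalence on
co-free co-algebras. (This restates the identification of the comonad of
$\BarO[1]$ with $\Sym^{>0}$, by which $\Chev$ is defined.)

\item Each co-algebra $A$ is the totalization of its co-free resolution
$A^\bullet$, where $A^m=\coFree((\Sym^{>0})^mA)$, and $\oblv A^\bullet$ is split.
The functor $\oblv$ creates totalizations of co-simplicial co-algebras that are
split on underlying objects.

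\item The functors $\Free$, $\BarO$ and $\Chev$ commute with tensor functors.
This is compatible with symmetric monoidal natural transformations, since such
a transformation is a tensor functor to an arrow category.
\end{enumerate}

\subsection{Filtered objects}
Let $\cC^{\Fil}$ be the category of towers
$V=(V^1\leftarrow V^2\leftarrow\cdots)$ in $\cC$, with the tensor product
\[
(V\otimes W)^n=\colim_{i+j\ge n}V^i\otimes W^j .
\]
Write $V^n/V^m$ for the co-fiber of $V^m\to V^n$, and put
$\gr^nV=V^n/V^{n+1}$. Both $V\mapsto V^1$ and the functor $\gr$ to positively
graded objects are tensor functors, and both preserve limits. The left adjoint
of $V\mapsto V^1$ sends $W$ to $W(1)=(W\leftarrow0\leftarrow\cdots)$.

We call $V$ \emph{complete} if $\lim_nV^n=0$. Complete objects are closed under
limits. If $V$ is complete and $\gr^nV=0$ for all $n\ge m$, then $V^m=0$.

\subsection{The Ran space}
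The prestack $\Ran X$ classifies non-empty finite subsets of $X$, and
$F\ostar G=\union_!(F\boxtimes G)$. All restrictions are $!$-pullbacks. We recall
three points from \cite{Gai} and the review in \cite[\S\S2.3--2.4]{Ho}.

\begin{enumerate}[(R1)]
\item The functors $F\mapsto F|_{\oX{I}}$ preserve limits and colimits. They are
jointly conservative, since the $\oX{I}$ stratify the powers of $X$. A sheaf is
supported on $X$ if and only if it vanishes on $\oX{I}$ whenever $|I|\ge2$.

\item Fix $I$, and let $P(I)$ be the semigroup of its non-empty subsets under
union. For $S\in P(I)$, let $x_S:\oX{I}\to\Ran X$ record the coordinates indexed
by $S$, and put $F_S=x_S^!F$. This is the pullback of $F|_{\oX{S}}$ along the
smooth projection $\oX{I}\to\oX{S}$. Then $F\mapsto(F_S)_S$ is a tensor functor
to $P(I)$-graded objects of $(\Shv(\oX{I}),\oshr)$:
\[
(F\ostar G)_S\simeq\bigoplus_{S'\cup S''=S}F_{S'}\oshr G_{S''}.
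\]
Indeed, it is lax symmetric monoidal because $S\mapsto x_S$ is a homomorphism of
commutative semigroups. The structure maps are equivalences by base change for
the pseudo-proper map $\union$, whose fiber over $x_S$ is a disjoint union of
copies of $\oX{I}$ indexed by the pairs $(S',S'')$.

\item A co-algebra $A$ is \emph{factorizable} if, for each $n$, co-multiplication
identifies $\union^!A$ with $A^{\boxtimes n}$ over the locus of pairwise disjoint
subsets in $(\Ran X)^n$. By co-associativity it is enough to take $n=2$, and the
condition can be tested on strata. So $A$ is factorizable if and only if, for
every decomposition $I=J\sqcup K$ into non-empty sets, the component
\[
\delta_{J,K}:A_I\to A_J\oshr A_K
\]
of the co-multiplication is an equivalence on $\oX{I}$.
\end{enumerate}

\section{Koszul duality for connected objects}

This section proves the top row of Theorem~\ref{thm:main}. We argue in an
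abstract tensor category, because the result will be applied both to $\Ran X$
and to the individual strata.

\subsection{The statement}

\begin{defn}\label{defn:conn}
A \emph{connectivity structure} on a tensor category $\cC$ is a full subcategory
$\cC^{\le0}$, closed under colimits, extensions and $\otimes$, that satisfies
condition (L) below. Put $\cC^{\le n}=\cC^{\le0}[-n]$, and call
$V\in\cC^{\Fil}$ \emph{convergent} if $V^n\in\cC^{\le-n}$ for all $n$.
\begin{enumerate}
\item[(L)] A filtered object $V$ with $\gr^nV\in\cC^{\le-n}$ for all $n$ is
complete if and only if it is convergent.
\end{enumerate}
\end{defn}

Convergent objects are closed under colimits and $\otimes$. They satisfy the
hypothesis of (L), so they are complete. We call a Lie algebra \emph{connected}
if its underlying object lies in $\cC^{\le-1}$.

\begin{thm}\label{thm:abstract}
For any connectivity structure on $\cC$, the Koszul adjunction restricts to an
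equivalence
\[
\Chev:\Lie(\cC^{\le-1})\rightleftarrows\ComCoAlg(\cC^{\le-2}):\Prim[-1].
\]
\end{thm}

The proof is given in \S\ref{subsec:proof}, after two lemmas.

\subsection{The lower central series}

\begin{defn}
A Lie algebra $\fh$ in $\cC^{\Fil}$ is \emph{adic} if it is convergent and the
natural map of graded Lie algebras $\Free(\gr^1\fh)\to\gr\fh$ is an equivalence.
Here $\gr^1\fh$ is placed in weight $1$.
\end{defn}

\begin{lem}\label{lem:bar}
For adic $\fh$ there is an equivalence $\BarO(\fh^1)\simeq\gr^1\fh$, natural
in~$\fh$.
\end{lem}

\begin{proof}
We show that both arrows in
\[
\BarO(\fh^1)\simeq(\BarO\fh)^1\longrightarrow\gr^1\BarO\fh
\longleftarrow\gr^1\fh
\]
are equivalences. By (K4) and (K1),
\[
\gr\BarO\fh\simeq\BarO\Free(\gr^1\fh)\simeq\gr^1\fh ,
\]
concentrated in weight $1$. This settles the right arrow. The fiber of the left
arrow is $(\BarO\fh)^2$. By (K1), $\BarO\fh$ is convergent, hence complete. Its
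graded pieces vanish in weights $\ge2$, so $(\BarO\fh)^2=0$.
\end{proof}

\subsubsection{}
The functor $\fh\mapsto\fh^1$ preserves limits and sifted colimits of Lie
algebras. It therefore has a left adjoint
\[
\Gamma:\Lie(\cC)\to\Lie(\cC^{\Fil}),
\]
the derived lower central series.

\begin{lem}\label{lem:gamma}
If $\fg$ is connected, then $\Gamma\fg$ is adic and the unit
$\fg\to(\Gamma\fg)^1$ is an equivalence. In particular,
$\gr\Gamma\fg\simeq\Free(\BarO\fg)$ naturally in $\fg$, with $\BarO\fg$ in
weight~$1$.
\end{lem}

\begin{proof}
The first two assertions are stable under geometric realizations, since all the
functors involved preserve them and convergence is stable under colimits. By
(K1) we may thus take $\fg=\Free V$ with $V\in\cC^{\le-1}$. Comparing right
adjoints gives $\Gamma\fg\simeq\Free(V(1))$. This is convergent because $V(1)$
is. By (K4), its first term is $\Free V$ and its associated graded is free on
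$V$ in weight~$1$. The last assertion now follows from Lemma~\ref{lem:bar}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}\label{subsec:proof}

\subsubsection{$\Chev$ is conservative}
By (K1) and (K2), $\Chev$ takes connected Lie algebras into
$\ComCoAlg(\cC^{\le-2})$. Let $f$ be a map of connected Lie algebras such that
$\Chev f$ is an equivalence. By Lemma~\ref{lem:gamma}, $\gr\Gamma f$ is an
equivalence. The fiber of $\Gamma f$ is complete with zero associated graded, so
it vanishes. Thus $f\simeq(\Gamma f)^1$ is an equivalence.

\subsubsection{The co-unit}
Let $A\in\ComCoAlg(\cC^{\le-2})$, with co-free resolution $A^\bullet$, and put
$\fg^\bullet=\Prim[-1](A^\bullet)$. By (K2), each $\fg^m$ is connected and the
co-unit identifies $\Chev\fg^\bullet$ with $A^\bullet$. Define
\[
\fh=\Tot\Gamma\fg^\bullet\in\Lie(\cC^{\Fil}).
\]
Since $\Prim[-1]$ preserves limits,
$\fh^1\simeq\Tot\fg^\bullet\simeq\Prim[-1](A)$.

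We claim that $\fh$ is adic. The co-simplicial object
\[
\gr^1\Gamma\fg^\bullet\simeq\BarO\fg^\bullet\simeq\oblv A^\bullet[-1]
\]
is split, and its totalization is $\gr^1\fh\simeq A[-1]$. Consider the square
\[
\xymatrix{
\Free(\gr^1\fh)\ar[r]\ar[d] & \gr\fh\ar[d]\\
\Tot\Free(\gr^1\Gamma\fg^\bullet)\ar[r] & \Tot\gr\Gamma\fg^\bullet .
}
\]
The left arrow is an equivalence because any functor preserves split
totalizations, the right one because $\gr$ preserves limits, and the bottom one
by Lemma~\ref{lem:gamma}. So the top arrow is an equivalence. As
$A[-1]\in\cC^{\le-1}$, we get $\gr^n\fh\in\cC^{\le-n}$. Moreover $\fh$ is
complete, being a limit of complete objects. By (L) it is convergent, which
proves the claim.

In particular $\Prim[-1](A)\simeq\fh^1$ is connected. By naturality of the
co-unit, the map underlying $\Chev\Prim[-1](A)\to A$ is the shift by $[1]$ of
the canonical map
\[
\BarO(\fh^1)\to\Tot\BarO\fg^\bullet .
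\]
Apply Lemma~\ref{lem:bar} to $\fh\to\Gamma\fg^\bullet$. It identifies this map
with $\gr^1\fh\to\Tot\gr^1\Gamma\fg^\bullet$, which is an equivalence.

\subsubsection{The unit}
The adjunction thus restricts to the stated subcategories, and its co-unit is
invertible there. By the triangle identity $\Chev$ inverts the unit. Since
$\Chev$ is conservative, the unit is invertible. \qed

\subsection{The case of $\Ran X$}\label{subsec:ran}
For $U$ smooth of pure dimension $e$, let $\cD(U)$ be the tensor category
$(\Shv(U),\oshr)$, and put
\[
\cD(U)^{\le n}=\Shv(U)^{\le n-e}.
\]

\begin{lem}\label{lem:DU}
The subcategory $\cD(U)^{\le0}$ is a connectivity structure. It is preserved by
$!$-pullback along smooth maps.
\end{lem}

\begin{proof}
Closure under colimits and extensions holds for any $t$-structure. The product
$\boxtimes$ is $t$-exact. The diagonal of $U$ is locally cut out by $e$
equations, so $!$-pullback to it raises perverse degrees by at most $e$. This
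gives closure under $\oshr$. If $p$ is smooth of relative dimension $r$, then
$p^![-r]$ is $t$-exact. Condition (L) is a form of the left completeness of
$\Shv(U)$, and is checked in Appendix~\ref{sec:app}.
\end{proof}

\subsubsection{}
Let $\cC=(\Shv(\Ran X),\ostar)$, and let $\cC^{\le0}$ consist of the sheaves $F$
with $F|_{\oX{I}}\in\cD(\oX{I})^{\le0}$ for all $I$. By (R1), (R2) and
Lemma~\ref{lem:DU}, this is a connectivity structure. So
Theorem~\ref{thm:abstract} applies to $\cC$.

In this notation $F\in\cC^{\le c_L}$ means that
$F|_{\oX{I}}\in\cD(\oX{I})^{\le-|I|}$ for all $I$, and
$\cC^{\le c_{cA}}=\cC^{\le c_L}[1]$. The subcategory
$\cC^{\le c_L}\subset\cC^{\le-1}$ is closed under colimits and extensions. It is
closed under $\ostar$ by (R2), since $|S'|+|S''|\ge|S'\cup S''|$. The top row of
Theorem~\ref{thm:main} is therefore a consequence of Theorem~\ref{thm:abstract}
and the next lemma.

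\begin{lem}
A connected Lie algebra $\fg$ in $\cC$ lies in $\cC^{\le c_L}$ if and only if
$\BarO\fg$ does.
\end{lem}

\begin{proof}
The ``only if'' part is (K1). If $\BarO\fg\in\cC^{\le c_L}$, then
Lemma~\ref{lem:gamma} puts every $\gr^n\Gamma\fg$, and hence every
$\fg/(\Gamma\fg)^n$, in $\cC^{\le c_L}$. Also $(\Gamma\fg)^n\in\cC^{\le-n}$.
Taking $n=|I|$ shows that $\fg|_{\oX{I}}$ is an extension of two objects of
$\cD(\oX{I})^{\le-|I|}$.
\end{proof}

\begin{rmk}\label{rmk:ordinary}
Ho notes in a footnote that ind-nilpotence makes no difference under the
connectivity constraints. We do not use this, but it too follows from (L). Let
$V,W\in\cC^{\le-2}$. The tails of $\bigoplus_{n\ge1}W\otimes\Sym^nV$ form a
convergent, hence complete, filtered object, so this sum is also the product.
The same holds without $W$. Thus $\Sym^{>0}V$ is a product preserved by
tensoring with objects of $\cC^{\le-2}$, which is the condition for it to be
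co-free among all non-counital co-commutative co-algebras in $\cC^{\le-2}$
(dualize \cite[\S3.1.3]{HA}). These form a comonadic category, because tensor
powers preserve split totalizations. The comparison functor from ind-nilpotent
co-algebras is then an equivalence by the dual of \cite[Cor.~4.7.3.16]{HA}.
\end{rmk}

\section{Factorizability of $\Chev$}

\subsection{The statement}
Given the top row of Theorem~\ref{thm:main}, the bottom row is a special case of
the following result.

\begin{thm}\label{thm:fact}
Let $\fg\in\Lie^\star(\Ran X)$ be connected in the sense of
\S\ref{subsec:ran}. Then $\Chev\fg$ is factorizable if and only if $\fg$ is
supported on $X$.
\end{thm}

\subsection{Products of co-algebras}
We need the usual description of products, in its non-counital form.

\begin{lem}\label{lem:product}
Let $A,B$ be co-algebras in a tensor category, and let $\delta$ be the
co-multiplication of their product $A\times B$. The map of underlying objects
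\[
\bigl(\mathrm{pr}_1,\ \mathrm{pr}_2,\
(\mathrm{pr}_1\otimes\mathrm{pr}_2)\circ\delta\bigr):
A\times B\to A\oplus B\oplus(A\otimes B)
\]
is an equivalence.
\end{lem}

\begin{proof}
For $A=\coFree V$ and $B=\coFree W$ the product is $\coFree(V\oplus W)$, and the
claim is the exponential law for $\Sym$. In general
$A\times B\simeq\Tot(A^\bullet\times B^\bullet)$. By the first case, the
co-simplicial object underlying $A^\bullet\times B^\bullet$ is
$A^\bullet\oplus B^\bullet\oplus(A^\bullet\otimes B^\bullet)$. It is split, with
totalization $A\oplus B\oplus(A\otimes B)$, and (K3) applies.
\end{proof}

\subsection{Summing over subsets}
Fix a finite set $I$. For $J\in P(I)$, define
\[
\Phi_J:\Shv(\Ran X)\to\cD(\oX{I}),\qquad
\Phi_JF=\bigoplus_{S\in P(J)}F_S .
\]
We have $S'\cup S''\subset J$ exactly when $S'\subset J$ and $S''\subset J$.
Hence restriction from $P(I)$-graded to $P(J)$-graded objects is a tensor
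functor. So is its right adjoint, extension by zero, and the unit of this
adjunction is symmetric monoidal. Composing with (R2) and with the direct sum,
we see that $\Phi_J$ is a tensor functor and that the projection
$\pi_J:\Phi_I\to\Phi_J$ is symmetric monoidal. By Lemma~\ref{lem:DU}, $\Phi_J$
takes connected Lie algebras to connected Lie algebras.

\subsection{Proof of Theorem~\ref{thm:fact}}
Put $A=\Chev\fg$. For each decomposition $I=J\sqcup K$ into non-empty sets, the
projections give maps
\[
\lambda_{J,K}:\Phi_I\fg\to\Phi_J\fg\times\Phi_K\fg,
\qquad
\mu_{J,K}:\Phi_IA\to\Phi_JA\times\Phi_KA
\]
of Lie algebras and of co-algebras in $\cD(\oX{I})$. By (K4), $\Chev$ takes the
two components of $\lambda_{J,K}$ to those of $\mu_{J,K}$. By
Theorem~\ref{thm:abstract} for $\cD(\oX{I})$, it is an equivalence between the
connected subcategories. These are closed under finite products, by (K1) and
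Lemma~\ref{lem:product}. Therefore $\lambda_{J,K}$ is an equivalence if and only
if $\mu_{J,K}$ is.

\subsubsection{The Lie side}
The fiber of $\lambda_{J,K}$ is the sum of the $\fg_S$ over the subsets
$S\subset I$ that meet both $J$ and $K$, one of which is $I$ itself. So all the
$\lambda_{J,K}$ are equivalences if and only if $\fg|_{\oX{I}}=0$ whenever
$|I|\ge2$. By (R1), this says that $\fg$ is supported on $X$.

\subsubsection{The co-algebra side}
By Lemma~\ref{lem:product}, the map underlying $\mu_{J,K}$ is
\[
\bigl(\pi_J,\ \pi_K,\ (\pi_J\otimes\pi_K)\circ\delta\bigr):
\Phi_IA\to\Phi_JA\oplus\Phi_KA\oplus(\Phi_JA\oshr\Phi_KA).
\]
It respects the grading by $P(I)$. In degree $S$ it is the identity of $A_S$ if
$S\subset J$ or $S\subset K$. Otherwise it is the pullback from $\oX{S}$ of
$\delta_{S\cap J,\,S\cap K}$, and for $S=I$ it is $\delta_{J,K}$ itself. By
(R3), all the $\mu_{J,K}$ are equivalences if and only if $A$ is factorizable.
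This proves Theorem~\ref{thm:fact}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{Left completeness}\label{sec:app}

Left completeness of $\Shv(U)$ is known \cite[Thm.~1.1.6]{AGKRRV}, and is also
used in~\cite{Ho}. We include a direct proof of the form we need. As
in~\cite[\S E.1]{AGKRRV}, it rests on Beilinson's theorem \cite[Thm.~1.3]{Bei}:
the constructible derived category of $U$ is the bounded derived category of
perverse sheaves. Throughout, $U$ is smooth of pure dimension $e$, and $P$ runs
over constructible perverse sheaves. These are compact generators of $\Shv(U)$.

\subsection{Testing degrees}

\begin{lem}\label{lem:test}
Let $F\in\Shv(U)$.
\begin{enumerate}[(i)]
\item If $F\in\Shv(U)^{\le n}$, then $\RHom(P,F)\in\Vect^{\le n+2e}$ for all $P$.
\item If $\RHom(P,F)\in\Vect^{\le n}$ for all $P$, then $F\in\Shv(U)^{\le n}$.
\end{enumerate}
\end{lem}

\begin{proof}
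We may assume $n=0$. In (i), compactness of $P$ reduces us to constructible $F$.
Then $\RHom(P,F)\simeq C^*(U,\mathbb{D}P\oshr F)$, and each of $\oshr$ and
$C^*(U,-)$ raises degrees by at most $e$.

For (ii), write $F$ as a filtered colimit of constructible objects $E$.
Represent $E$ by a bounded complex of perverse sheaves. Stupid truncation gives
a fiber sequence $E'\to E\to E''$, where $E''\in\Shv(U)^{\le0}$ and $E'$ is an
iterated extension of objects $P[-i]$ with $i\ge1$. By hypothesis $E'\to F$ is
null, so $E\to F$ factors through $E''$. Hence $\tau_{\ge1}E\to\tau_{\ge1}F$ is
null. Any map from a compact object to $\tau_{\ge1}F$ factors through one of
these maps, so $\tau_{\ge1}F=0$.
\end{proof}

\subsection{Condition (L)}
Let $V$ be a filtered object with $\gr^nV\in\cD(U)^{\le-n}$ for all $n$. Then
$V^n/V^m\in\cD(U)^{\le-n}$ for $m\ge n$.

If $V$ is convergent, Lemma~\ref{lem:test}(i) gives
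$\RHom(P,V^n)\in\Vect^{\le e-n}$. The limit of these complexes vanishes by the
Milnor sequence, so $V$ is complete.

If $V$ is complete, then $V^n\simeq\lim_mV^n/V^m$. Lemma~\ref{lem:test}(i) and
the Milnor sequence give $\RHom(P,V^n)\in\Vect^{\le e+1-n}$. By part (ii),
$V^n\in\cD(U)^{\le2e+1-n}$ for every $n$. Now take $m=n+2e+1$. Both $V^m$ and
$V^n/V^m$ lie in $\cD(U)^{\le-n}$, and hence so does $V^n$. \qed

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin,
N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with
restricted variation and geometric Langlands theory with nilpotent singular
support}, arXiv:2010.01906.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the derived category of perverse
sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math.\ 1289,
Springer, 1987, 27--41.

\bibitem[BM]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and
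partition Lie algebras}, arXiv:1904.07352.

\bibitem[CG]{CG} K.~Costello and O.~Gwilliam, \emph{Factorization algebras in
quantum field theory}, Vol.~1, Cambridge University Press, 2017.

\bibitem[CH]{CH} M.~Ching and J.~E.~Harper, \emph{Derived Koszul duality and
$\mathsf{TQ}$-homology completion of structured ring spectra}, Adv.\ Math.\ 341
(2019); arXiv:1502.06944.

\bibitem[FG]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality},
Selecta Math.\ 18 (2012), 27--87; arXiv:1103.5803.

\bibitem[Gai]{Gai} D.~Gaitsgory, \emph{The Atiyah--Bott formula for the
cohomology of the moduli space of bundles on a curve}, arXiv:1505.02331.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived
algebraic geometry}, Vol.~II, Amer.\ Math.\ Soc., 2017.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Heu]{Heu} G.~Heuts, \emph{Koszul duality and a conjecture of
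Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem[HH]{HH} J.~E.~Harper and K.~Hess, \emph{Homotopy completion and
topological Quillen homology of structured ring spectra}, Geom.\ Topol.\ 17
(2013), 1325--1416.

\bibitem[Ho]{Ho} Q.~P.~Ho, \emph{The Atiyah--Bott formula and connectivity in
chiral Koszul duality}, Adv.\ Math.\ 392 (2021), 107992; arXiv:1610.00212.

\bibitem[Qui]{Qui} D.~Quillen, \emph{Rational homotopy theory}, Ann.\ of Math.\
90 (1969), 205--295.

\end{thebibliography}

\end{document}
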